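\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\allowdisplaybreaks

\title[Zero-noise selection for supercritical heat equations]{Regularization by noise and zero-noise selection for supercritical heat equations}
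\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The focusing heat equation
\[
\partial_tu-\Delta u=|u|^{p-1}u
\]
can have several solutions with the same datum in $L^q(\R^d)$ when $q<d(p-1)/2$. Luongo showed that this persists under regular additive noise. He asked for a noise that restores uniqueness and, ultimately, for a selection criterion as the noise vanishes. First we prove that replacing the coefficient $1$ of the nonlinearity by $1+\eps\dot B_t$, in the It\^o sense, gives global existence and pathwise uniqueness for every $\eps>0$, every $p>1$ and every datum in any $L^q$. Second, we determine the limit $\eps\to0$ for $p>1+2/d$ and nonnegative data in the critical weak Lebesgue space, with the exception of one amplitude on each ray. The only outcomes are the minimal solution and instantaneous blow-up. For data with a subthreshold singularity $\ell|x|^{-2/(p-1)}$ the laws converge, and both outcomes have a positive probability which depends on the datum only through $\ell$.
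\end{abstract}

\maketitle

\section{Introduction}

\noindent We study random perturbations of the problem
\begin{equation}\label{NLH}
\begin{cases}
\partial_tu-\Delta u=f(u):=|u|^{p-1}u,\\
u(0,\cdot)=u_0,
\end{cases}
\end{equation}
on $[0,\infty)\times\R^d$, where $d\ge1$ and $p>1$. Its scaling singles out the exponents
\[
m:=\frac2{p-1},\qquad q_c:=\frac{d(p-1)}2 .
\]
For $q>q_c$ with $q\geq1$, or $q=q_c>1$, the problem is locally well posed in $L^q(\R^d)$ among solutions that are classical for $t>0$ \cite{Wei80,BC}; see \cite{QS} for a survey. For $1\le q<q_c$ some nonnegative data have no nonnegative solution \cite{Wei80}, and other data have several. Haraux and Weissler \cite{HW} found a positive solution starting from $0$ when $p>1+2/d$ is energy subcritical. For $d\ge3$ and $p$ between $1+2/d$ and the Joseph--Lundgren exponent $p_{JL}$, Glogi\'c, Hofmanov\'a, Lange and Luongo \cite{GHLL} carried out the program of Jia and \v Sver\'ak \cite{JS}. They obtained two $L^q$-solutions from a datum equal to $\ell|x|^{-m}$ near the origin. Further non-uniqueness results are in \cite{Nai,HM,Tor}.

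Luongo \cite{Luo} asked whether noise repairs this. He proved that the two solutions of \cite{GHLL} survive an additive noise which is regular in space. He also proved that randomized data generate a solution which is unique among regular perturbations of the linear flow. Two problems are left open in \cite[Section 1.2]{Luo}. The first is to find a stochastic forcing that does regularize \eqref{NLH}. The second, described there as the ultimate goal, is to let its intensity tend to zero and so select among the deterministic solutions.

The model for such a result is the theorem of Bafico and Baldi \cite{BB} for scalar ODEs. Few other cases are understood; see \cite{AF,DF}, the references in \cite{Luo}, and \cite{GGS} for a failure of selection. We know of no earlier answer to either problem for \eqref{NLH}.

In this paper we solve the first problem for arbitrary data, and the second for a large class of nonnegative data. We let the coefficient of the nonlinearity fluctuate, and consider the It\^o equation
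\begin{equation}\label{SNLH}
du=\Delta u\,dt+|u|^{p-1}u\,(dt+\eps\,dB_t),\qquad u(0)=u_0,
\end{equation}
where $B$ is a single real Brownian motion.

\subsection{The case of fixed intensity}
Let $X:=L^1(\R^d;\langle x\rangle^{-d-1}dx)$. This space contains $L^q(\R^d)$ for every $q\in[1,\infty]$. Write $Z_t:=t+\eps B_t$.

\begin{definition}\label{def:sol}
Let $u_0\in X$ and let $\TT$ be a finite stopping time. A \emph{solution} of \eqref{SNLH} on $[0,\TT]$ is a process $u$ such that $u(\cdot\wedge\TT)$ is adapted and continuous in $X$, $u(0)=u_0$, and almost surely the following holds. For $0<s<t\le\TT$ and $\varphi\in C_c^\infty(\R^d)$ we have $u\in L^{2p}((s,t)\times\operatorname{supp}\varphi)$ and
\[
\langle u(t)-u(s),\varphi\rangle=\int_s^t\langle u,\Delta\varphi\rangle\,dr+\int_s^t\langle f(u),\varphi\rangle\,dZ_r .
\]
A solution is \emph{global} if it is a solution on $[0,T]$ for every $T$.
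\end{definition}

Near $t=0$ we require nothing beyond continuity in $X$. For $\eps=0$ the non-unique solutions of \cite{HW,GHLL} belong to this class.

\begin{theorem}\label{thm:wp}
Let $d\ge1$, $p>1$, $\eps>0$ and $u_0\in X$. Then \eqref{SNLH} has a global solution $u$, and every solution on an interval $[0,\TT]$ with the same datum coincides with $u$. Moreover:
\begin{enumerate}[label=\rm(\roman*)]
\item There is a continuous real process $(Y_t)_{t>0}$, the same for all data, such that $\norm{u(t)}_{L^\infty}\le Y_t$ for all $t>0$.
\item The map $u_0\mapsto u$ preserves order. If $\norm{\cdot}$ is the norm of $X$ or of $L^1$, two solutions satisfy
\[
\PP\Big(\sup_{t\le T}\norm{u(t)-\tilde u(t)}>\delta\Big)\le C_{d,\eps,T}\,\delta^{-1/2}\norm{u_0-\tilde u_0}^{1/2}.
\]
\item If $u_0\in L^q$ with $1\le q<\infty$, then $u\in C((0,\infty);L^q)$ almost surely, and $u(t)\to u_0$ in $L^q$ in probability as $t\to0$. If $q=1$, or if also $u_0\in L^r+L^\infty$ for some $r>q$, then $u\in C([0,\infty);L^q)$ almost surely.
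\end{enumerate}
\end{theorem}

\begin{remark}
Superlinear It\^o noise is known to prevent the blow-up of regular solutions \cite{RTW,BMX}. The closest result is due to Chen and Zhang \cite{CZ}. They obtain global bounded solutions of equations such as \eqref{SNLH} on bounded domains, from continuous data, by comparison with scalar diffusions. We treat bounded data in the same way. The new content of Theorem \ref{thm:wp} concerns singular data and solutions that are unbounded near $t=0$.
\end{remark}

\begin{remark}
The It\^o interpretation is essential in our proofs. In Stratonovich form \eqref{SNLH} contains the absorption term $-\frac p2\eps^2|u|^{2p-2}u$. This term has the same strength as the noise, so neither is a perturbation of the other. We do not address the question, also raised in \cite{Luo}, of whether a rough additive noise can restore uniqueness.
\end{remark}

\subsection{The case of vanishing intensity}
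We now take $p>1+2/d$ and $u_0\ge0$, and we write $u^\eps$ for the solution given by Theorem \ref{thm:wp}. For measurable $\phi\ge0$, let $\M\phi$ be the \emph{minimal solution} of \eqref{NLH} with datum $\phi$. It is the increasing limit of the Picard iterates and takes values in $[0,\infty]$. Set
\begin{gather*}
N_T(\phi):=\inf\{\mu>0:\ \M(\phi/\mu)<\infty\text{ a.e. in }(0,T)\times\R^d\},\\
N(\phi):=\lim_{T\to0}N_T(\phi).
\end{gather*}
If $N(u_0)>1$, there is no nonnegative local solution. If $N(u_0)<1$, then $\underline u:=\M u_0$ is a classical solution on a maximal interval $(0,T_*)$, bounded on its compact subintervals; see Lemma \ref{lem:min}. It need not be the only nonnegative solution. On each ray $\{\lambda u_0:\lambda>0\}$ at most one datum has $N=1$.

To describe instantaneous blow-up we use the events
\[
\mathcal B^\eps_K:=\big\{\text{for some $x_0$, }\ u^\eps(t,x)\ge K\text{ whenever }K^{-1}\le t\le K,\ |x-x_0|\le K\big\}.
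\]
Our main result says that the noise never selects a non-minimal solution.

\begin{theorem}\label{thm:sel}
Let $d\ge1$, $p>1+2/d$ and $0\le u_0\in X$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $N(u_0)>1$, then $u^\eps\to\infty$ in probability as $\eps\to0$, locally uniformly on $(0,\infty)\times\R^d$.
\item Assume that $N(u_0)<1$ and
\begin{equation}\label{weak}
\limsup_{\lambda\to\infty}\lambda^{q_c}\,|\{u_0>\lambda\}|<\infty .
\end{equation}
Then there are events $E_\eps$ with $\liminf_{\eps\to0}\PP(E_\eps)>0$ such that, for every compact $I\subset(0,T_*)$ and every $K>1$,
\[
\one_{E_\eps}\sup_{t\in I}\norm{u^\eps(t)-\underline u(t)}_{L^\infty}\to0\ \text{ in probability},\qquad \PP(E_\eps^c\setminus\mathcal B_K^\eps)\to0 .
\]
\end{enumerate}
\end{theorem}

For singularities of the type used in \cite{GHLL,Luo} we identify the limit law.

\begin{theorem}\label{thm:law}
Let $d\ge1$, $p>1+2/d$ and $\ell_*:=1/N(|x|^{-m})$. There is a nonincreasing function $\Pi:[0,\ell_*)\to(0,1]$, depending only on $d$ and $p$, such that
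\[
\Pi(0)=1,\qquad 0<\Pi(\ell)<1\quad\text{for }0<\ell<\ell_*,
\]
and the following holds. Let $u_0\ge0$ and $u_0-\ell|x|^{-m}\in L^{q_c}+L^\infty$, where $0\le\ell<\ell_*$. Then, as $\eps\to0$,
\[
\operatorname{Law}(u^\eps)\longrightarrow\Pi(\ell)\,\delta_{\underline u}+(1-\Pi(\ell))\,\delta_{+\infty}
\]
weakly on $C((0,T_*)\times\R^d;[0,\infty])$, endowed with locally uniform convergence. If instead $\ell>\ell_*$, then Theorem \ref{thm:sel}{\rm(i)} applies.
\end{theorem}

\begin{remark}
We have $\ell_*<\infty$ by Lemma \ref{lem:min}, and $\ell_*>0$ because small homogeneous data have global solutions \cite{CW}. For $d\geq 3$, $p<p_{JL}$ and $\ell$ slightly below $\ell_*$, the datum $\ell|x|^{-m}$ generates at least two positive self-similar solutions \cite{Nai}. Only the smallest is seen in the limit. The limit is nevertheless random for every $\ell\in(0,\ell_*)$, however small. Theorem \ref{thm:law} covers the data of \cite{GHLL,Luo} and their nonnegative subcritical perturbations, radial or not, as long as $\ell\ne\ell_*$.
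\end{remark}

\begin{remark}
Condition \eqref{weak} means $u_0\in L^{q_c,\infty}+L^\infty$. It requires neither symmetry nor self-similarity, and it allows infinitely many singular points. For radially nonincreasing data it follows from $N(u_0)<\infty$, by Lemma \ref{lem:min}(i). We do not determine the zero-noise limit for sign-changing data, for $N(u_0)=1$, or when $N(u_0)<1$ and \eqref{weak} fails.
\end{remark}

Let us describe the proofs. After a change of measure $Z$ is a martingale, and the $L^1$ distance between two solutions is essentially a supermartingale. This gives Theorem \ref{thm:wp}.

As $\eps\to0$, the noise remains of order one at times $t\sim\eps^2$; compare the transition point of \cite{DF}. We must show that it does not leave the solution on the threshold between decay and blow-up, where non-minimal solutions lie. No description of this threshold is available in our generality, so we do not linearize around it. Instead we use the variable $R=u^{1-p}/(p-1)$. In this variable the noise is additive and the equation is superadditive, except for the It\^o correction.

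The key estimate, Lemma \ref{lem:kato}, shows that in the absence of blow-up the It\^o correction accumulates at most like $t^\gamma$ with $\gamma<1/2$, in rescaled time. It can therefore be paid for by a Cameron--Martin shift of small norm. A convex combination of the shifted solution and a deterministic one then places the original solution strictly below the threshold.

\subsection{Plan of the paper}
Section \ref{sec:prelim} fixes the notation and collects facts on minimal solutions. Theorem \ref{thm:wp} is proved in Section \ref{sec:wp}. Section \ref{sec:path} develops pathwise comparison for positive solutions. Theorems \ref{thm:sel} and \ref{thm:law} are proved in Section \ref{sec:zero}.

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Notation and conventions}
We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $\norm{\cdot}_q=\norm{\cdot}_{L^q(\R^d)}$ and $\D g(t)=\int_0^te^{(t-s)\Delta}g(s)\,ds$. Set
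\[
\kappa:=\frac p{p-1}>1,\qquad U(r):=((p-1)r)^{-\frac1{p-1}},\qquad \LL R:=\Delta R-\kappa\frac{|\nabla R|^2}R .
\]
Then $U'=-U^p$ and $U''(r)=\kappa U(r)^p/r$. For positive functions $R$ it follows that
\begin{equation}\label{chain}
(\partial_t-\Delta)U(R)=-U(R)^p\,(\partial_tR-\LL R).
\end{equation}
The map $(r,P)\mapsto|P|^2/r$ is convex and homogeneous of degree one. Hence, for constants $c>0$,
\begin{equation}\label{superadd}
\LL(cR)=c\LL R,\qquad \LL(R_1+R_2)\ge\LL R_1+\LL R_2,\qquad \LL(R+c)\ge\LL R .
\end{equation}

\subsection{The noise and the spatially constant solutions}\label{ss:noise}
The Brownian motion is defined on a filtered probability space satisfying the usual conditions. Given $T$, let $d\QQ=\exp(-B_T/\eps-T/(2\eps^2))\,d\PP$. Under $\QQ$ the process $Z/\eps$ is a Brownian motion on $[0,T]$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{PQ}
\PP(A)\le e^{T/(2\eps^2)}\QQ(A)^{1/2}.
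\end{equation}
For $r\ge0$ let $\rho^r$ be the nonnegative solution of
\begin{equation}\label{bessel}
\rho^r_t=r+\frac{\kappa\eps^2}2\int_0^t\frac{ds}{\rho^r_s}-Z_t,
\end{equation}
and put $\rho:=\rho^0$. Under $\QQ$, $\rho^r/\eps$ is a Bessel process of dimension $1+\kappa>2$. Thus $\rho^r$ is global, positive for $t>0$, and nondecreasing in $r$ \cite[Chapter XI]{RY}. By It\^o's formula, $Y^\lambda:=U(\rho^r)$ with $\lambda=U(r)$ solves \eqref{SNLH} with constant datum $\lambda$. It is bounded by $Y:=U(\rho)$. If $\eps=1$, the diffusion \eqref{bessel} is positive recurrent on $(0,\infty)$ under $\PP$, with invariant density proportional to $r^\kappa e^{-2r}$.

\subsection{Useful results on minimal solutions}
In this subsection $p>1+2/d$. For $a\ge0$ let $\M_a\phi$ be the increasing limit of the Picard iterates
\[
v_0=0,\qquad v_{k+1}=e^{t\Delta}\phi+a\D(v_k^p).
\]
It is the least nonnegative function with $v\ge e^{t\Delta}\phi+a\D(v^p)$. In particular it lies below every nonnegative classical supersolution with datum at least $\phi$. It is classical on time intervals where it is bounded. For bounded $\phi$ the iterates are classical subsolutions, bounded on bounded time intervals.

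We have $\M=\M_1$ and $\M(\lambda\phi)=\lambda\M_{\lambda^{p-1}}\phi$. By minimality and Jensen's inequality, $\M_a$ is increasing and convex in $\phi$, it has the semigroup property, and $\M_a(e^{\theta\Delta}\phi)\le e^{\theta\Delta}\M_a\phi$. Consequently $N_T$ is increasing, positively homogeneous and subadditive, and $N_T(e^{\theta\Delta}\phi)\le N_T(\phi)$. These facts are classical \cite{BP,BCo,QS}. The next lemma is also essentially known; the use of concave transformations in part (ii) goes back to \cite{BCMR}.

\begin{lemma}\label{lem:min}
Let $\phi\ge0$ and $a>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\M_a\phi$ is finite at one point $(T,x)$, then it is finite a.e.\ in $(0,T)\times\R^d$. The latter property implies $e^{\theta\Delta}\M_a\phi(s)\le U(a\theta)$ for $0\le s<s+\theta<T$. In particular, if $e^\Delta\phi(0)>U(a)$, then $\M_a\phi\equiv\infty$ for $t>1$.
\item If $N_T(\phi)\le\mu<1$, then $\M\phi(t)\le C_\mu e^{t\Delta}\phi\le C_\mu U(t)$ for $0<t<T$.
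\item $N_\infty(\phi)\le C\norm{\phi}_{q_c}$. Moreover $N(\phi)=0$ if $\phi\in L^{q_c}+L^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v=\M_a\phi$ be finite at $(t,x)$, and put $y(r)=e^{(t-r)\Delta}v(r)(x)$. Then $y(r)\le v(t,x)$, so $v(r)$ is finite a.e.\ for each $r<t$. By Jensen's inequality $y(r)\ge y(s)+a\int_s^ry^p$. Since $y$ is bounded, $y(s)\le U(a(t-s))$. If $v$ is finite a.e.\ in $(0,T)\times\R^d$, this holds for each $t<T$ and almost every $x$. By lower semicontinuity it holds for every $x$.

(ii) We may assume $\phi\not\equiv0$. Fix $a>1$ with $a\mu^{p-1}<1$, and let $\phi_n=e^{\Delta/n}\phi$. By (i), $\M_a\phi_n$ is bounded for $t<T-1/n$. By \eqref{chain} and \eqref{superadd}, the function
\[
R=a^{-1}U^{-1}(\M_a\phi_n)+(1-a^{-1})\,U^{-1}(e^{t\Delta}\phi_n)
\]
satisfies $\partial_tR\le\LL R-1$ and $U(R(0))=\phi_n$. Hence $\M\phi_n\le U(R)\le(1-a^{-1})^{-1/(p-1)}e^{t\Delta}\phi_n$. Fatou's lemma gives $\M\phi\le\liminf_n\M\phi_n$, which proves the first inequality. The second follows from (i).

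(iii) The first claim is Weissler's theorem that small nonnegative data in $L^{q_c}$ have global solutions \cite{Wei81}. For the second, split $\phi$ into a part that is small in $L^{q_c}$ and a bounded part, and use $N_T(1)=1/U(T)$.
\end{proof}

We also need the stability of minimal solutions that lie strictly below the threshold.

\begin{lemma}\label{lem:usc}
Let $\mu<1$ and $\nu,A>0$. Given $\phi,\phi_0\ge0$, put $\psi=(\phi-\phi_0)_+$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $N_T(\phi)\le\mu$, then $\M\phi\le\M((1+\nu)\phi_0)+C_{\mu,\nu}\,e^{t\Delta}\psi$ on $(0,T)$.
\item There are $S_0$ and $C$, depending only on $d,p,\mu,\nu,A$, such that $N_{S_0}(\phi)\le\mu$ and $\norm\psi_1\le A$ imply
\[
\M\phi(t)\le\M((1+\nu)\phi_0)(t)+Ct^{-d/2}\qquad\text{for all }t>0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $a>1$ with $a\mu^{p-1}<1$. Let $w=\M_a\phi$, so that $w\le Ce^{t\Delta}\phi$. We claim that the Picard iterates $v_k$ of $\M\phi$ satisfy
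\[
\M\phi\le(1-a^{-k})v_k+a^{-k}w .
\]
This is clear for $k=0$. If it holds for $k$, then convexity gives
\[
\M\phi\le e^{t\Delta}\phi+(1-a^{-k})(v_{k+1}-e^{t\Delta}\phi)+a^{-k-1}(w-e^{t\Delta}\phi).
\]
Since $e^{t\Delta}\phi\le v_{k+1}$, the claim follows for $k+1$. So there is $k=k(\mu,\nu)$ with $\M\phi\le v_k+\nu e^{t\Delta}(\phi_0+\psi)$.

Let $b=(1+\nu)^{p-1}$. We have $(x+y)^p\le bx^p+C_\nu y^p$ for $x,y\ge0$. As $\psi\le\phi$, we also have $\D((e^{t\Delta}\psi)^p)\le\M\psi\le C_\mu e^{t\Delta}\psi$. By induction, $v_k\le\M_b\phi_0+C_ke^{t\Delta}\psi$. Finally,
\[
\M_b\phi_0+\nu e^{t\Delta}\phi_0\le(1+\nu)\M_b\phi_0=\M((1+\nu)\phi_0).
\]

(ii) For $t\le s:=S_0/2$ use (i). In particular $\M\phi(s)\le\phi_1+\psi_1$, where $\phi_1=\M((1+\nu)\phi_0)(s)$ and $\psi_1=C_{\mu,\nu}e^{s\Delta}\psi$. By convexity,
\[
\M\phi(s+t)\le\M((1+\nu)\phi_1)(t)+\M((1+\nu^{-1})\psi_1)(t).
\]
The first term is at most $\M((1+\nu)^2\phi_0)(s+t)$. Since $q_c>1$, the norm $\norm{\psi_1}_{q_c}$ is as small as we wish when $S_0$ is large. By Lemma \ref{lem:min}(ii) and (iii), the second term is then at most $Ce^{(s+t)\Delta}\psi\le C(s+t)^{-d/2}$. It remains to rename $\nu$.
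\end{proof}

\section{Well-posedness for the stochastic equation}\label{sec:wp}

\subsection{An $L^1$ estimate}
We call a smooth function $\varpi>0$ a \emph{weight} if $\varpi\le C\langle x\rangle$ and $|\nabla\varpi|+|\Delta\varpi|\le C\varpi$. The next lemma combines the change of measure with the familiar $L^1$ contraction in mean for It\^o noise; see for instance \cite{FN}.

\begin{lemma}\label{lem:L1}
Let $u_1,u_2$ be solutions on $[0,\TT]$, let $\varpi$ be a weight, and put $y_t=\int(u_1-u_2)_+(t\wedge\TT)\,\varpi\,dx$. Then, for $t\le T$ and $\delta>0$,
\begin{equation}\label{L1}
\EE_\QQ y_t\le Cy_0,\qquad \QQ\Big(\sup_{t\le T}y_t>\delta\Big)\le Cy_0/\delta,
\end{equation}
where $C=C(\varpi,T)$. The same holds for a globally Lipschitz nonlinearity, with $L^2$ in place of $L^{2p}$ in Definition \ref{def:sol}. If $|u_1|\le n$ on $[0,\TT]$ and $1\le q<\infty$, then \eqref{L1} also holds for $y_t=\int|u_1(t\wedge\TT)|^q\varpi\,dx$, with $C$ depending in addition on $n,q,\eps$.
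\end{lemma}

\begin{proof}
All processes are stopped at $\TT$. Put $w=u_1-u_2$ and $g=f(u_1)-f(u_2)$. Let $0\le\varphi\in C_c^\infty$, and let $\beta\in C^2(\R)$ be convex with $\beta',\beta''$ bounded. Mollify $w$ in space, apply It\^o's formula at each point, and use $\beta'(w)\Delta w\le\Delta\beta(w)$. Since $g$ is locally square integrable at positive times, the mollification can be removed. For $0<s<t$ we obtain
\begin{multline*}
\langle\beta(w(t)),\varphi\rangle\le\langle\beta(w(s)),\varphi\rangle+\int_s^t\langle\beta(w),\Delta\varphi\rangle\,dr\\
+\int_s^t\langle\beta'(w)g,\varphi\rangle\,dZ_r+\frac{\eps^2}2\int_s^t\langle\beta''(w)g^2,\varphi\rangle\,dr .
\end{multline*}
Choose $\beta_k(w)\to w_+$ with $0\le\beta_k''\le2k\one_{(0,1/k)}$. Then $\beta_k''(w)g^2\le Ck^{-1}(|u_1|+|u_2|)^{2p-2}$, so the last integral tends to zero. Hence
\begin{equation}\label{katoineq}
\langle w_+(t),\varphi\rangle\le\langle w_+(s),\varphi\rangle+\int_s^t\langle w_+,\Delta\varphi\rangle\,dr+M_t,
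\end{equation}
where $M$ is a continuous $\QQ$-local martingale with $M_s=0$.

Suppose first that $\varpi\le C\langle x\rangle^{-d-1}$, so that $y$ is continuous. Let $\sigma=\inf\{t\ge s:y_t\ge\delta\}$. Take $\varphi=\varpi\chi(\cdot/k)$ with a standard cut-off $\chi$, so that $|\Delta\varphi|\le C\varpi$. On $\{y_s<\delta\}$, inequality \eqref{katoineq} bounds $M_{\cdot\wedge\sigma}$ from below by a constant. It is therefore a supermartingale. Taking expectations and letting $k\to\infty$, we find
\[
\EE_\QQ[y_{t\wedge\sigma}\wedge\delta]\le\EE_\QQ[y_s\wedge\delta]+C\int_s^t\EE_\QQ[y_{r\wedge\sigma}\wedge\delta]\,dr .
\]
Apply Gr\"onwall's lemma and let $s\to0$. This gives
\[
\delta\,\QQ\Big(\sup_{r\le t}y_r>\delta\Big)+\EE_\QQ\big[y_t\one_{\{\sup_{r\le t}y_r<\delta\}}\big]\le e^{CT}y_0,
\]
and \eqref{L1} follows. For a general weight, apply this to $\varpi\langle x/k\rangle^{-d-2}$ and use monotone convergence; the constants are uniform in $k$.

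For the last assertion take $u_2=0$ and $\beta(w)=(w^2+k^{-2})^{q/2}$ on $[-n,n]$. Then $\beta''(w)g^2\le C\beta(w)$, and the same argument applies.
\end{proof}

Every function in $L^1$ is integrable against some weight that tends to infinity. Lemma \ref{lem:L1} therefore has the following consequence. If $(u_1-u_2)_+(0)\in L^1$, then almost surely
\begin{equation}\label{tight}
\lim_{r\to\infty}\sup_{t\le T\wedge\TT}\int_{|x|>r}(u_1-u_2)_+(t)\,dx=0 .
\end{equation}
The same holds for $|u_1|^q$, if $u_1$ is bounded and $u_1(0)\in L^q$.

\subsection{Proof of Theorem \ref{thm:wp}}
Uniqueness and (ii) follow from Lemma \ref{lem:L1} and \eqref{PQ}. Let $J_\lambda(y)=(y\wedge\lambda)\vee(-\lambda)$.

\emph{Step 1: Existence.} Let $|u_0|\le\lambda$. With the Lipschitz nonlinearity $f\circ J_n$, the equation has a unique global solution, continuous in $L^2(\langle x\rangle^{-d-1}dx)$ \cite[Chapter 7]{DPZ}. By Lemma \ref{lem:L1} it lies between $-Y^\lambda$ and $Y^\lambda$ until $Y^\lambda$ reaches $n$. Up to that time it solves \eqref{SNLH}. Letting $n\to\infty$ we obtain a global solution with $|u|\le Y^\lambda\le Y$.

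For $u_0\in X$, let $u^k$ be the solution with datum $J_{2^k}u_0$, $k\ge0$. By (ii), $u^k$ converges in probability in $C([0,T];X)$. The bound $|u^k|\le Y$ passes to the limit. It also allows us to pass to the limit in the equation on $[s,t]$ for $s>0$. This proves existence and (i). By construction, $u$ is a measurable function of $B$.

\emph{Step 2: Almost sure continuity.} Let $u_0\in L^q$. By \eqref{tight} and its $L^q$ version, $u^0\in C([0,\infty);L^q)$, while $u-u^0$ and $u^{k+1}-u^k$ belong to $C([0,\infty);L^1)$. With (i), this gives $u\in C((0,\infty);L^q)$ and settles the case $q=1$.

If $u_0\in L^r+L^\infty$ with $q<r<\infty$, then $\norm{J_{2^{k+1}}u_0-J_{2^k}u_0}_1\le C2^{k(1-r)}$. Recall that $Y^\lambda$ is a positive $\QQ$-local martingale. By \eqref{L1}, the maximal inequality and the Borel--Cantelli lemma, almost surely for large $k$
\[
\sup_{t\le T}\|u^{k+1}-u^k\|_1\le k^22^{k(1-r)},\qquad \sup_{t\le T}\|u^{k+1}-u^k\|_\infty\le k^22^k .
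\]
Hence $\sup_{t\le T}\|u^{k+1}-u^k\|_q\le k^22^{-k(r-q)/q}$, and $u^k$ converges in $C([0,T];L^q)$.

\emph{Step 3: General data in $L^q$, $q>1$.} By \eqref{bessel}, $r\le\rho^r_t+|Z_t|\le\rho^r_t(1+|Z_t|/\rho_t)$. Thus
\[
Y_t^\lambda\le\Gamma_t\lambda,\qquad \Gamma_t:=(1+|Z_t|/\rho_t)^{1/(p-1)}\ge1.
\]
By scaling, the law of $\Gamma_t$ under $\QQ$ does not depend on $t$. Comparing $\pm u$ with $Y^\lambda$ in \eqref{L1}, we get
\[
\EE_\QQ\norm{(|u(t)|/\Gamma_t-\lambda)_+}_1\le C\norm{(|u_0|-\lambda)_+}_1.
\]
Multiply by $\lambda^{q-2}$ and integrate over $\lambda>K$. This yields
\[
\EE_\QQ\Big[\Gamma_t^{-q}\int_{\{|u(t)|>2K\Gamma_t\}}|u(t)|^q\Big]\le C\int_{\{|u_0|>K\}}|u_0|^q .
\]
So $\norm{u(t)-J_Ku(t)}_q\to0$ in probability as $K\to\infty$, uniformly in $t\le T$. By Step 2, $u(t)\to u_0$ in $L^1+L^q$, and hence $J_Ku(t)\to J_Ku_0$ in $L^q$ for each $K$. This proves (iii). \qed

\section{Pathwise comparison for positive solutions}\label{sec:path}

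\subsection{The equation in the variable $R$}
The substitution $u=U(R)$ is a Doss--Sussmann transformation \cite{Doss,Sus}. It formally turns \eqref{SNLH} into
\begin{equation}\label{Req}
\partial_t(R+Z)=\LL R+\frac{\kappa\eps^2}{2R}.
\end{equation}
This equation makes sense for any continuous path $Z$. Solutions, subsolutions ($\le$) and supersolutions ($\ge$) are always understood to satisfy $R>0$ and $R+Z\in C^{1,2}$.

Let $R$ solve \eqref{Req}, and let $\zeta=\zeta(t)\ge0$ be such that $Z-\zeta\in C^1$. By \eqref{chain} and \eqref{superadd},
\begin{equation}\label{vsuper}
v:=U(R+\zeta)\le u\quad\text{satisfies}\quad \partial_tv\ge\Delta v+\Big((Z-\zeta)'-\frac{\kappa\eps^2}{2R}\Big)v^p .
\end{equation}

\begin{lemma}
Let $0\le u_0\in X$ and $u_0\not\equiv0$. Almost surely $u>0$ on $(0,\infty)\times\R^d$, and $R=U^{-1}(u)$ solves \eqref{Req} there, with $R(t)\ge\rho_t$.
\end{lemma}

\begin{proof}
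First let $u_0\in C_b^\infty$ have positive infimum. For a H\"older path $Z$, \eqref{Req} is a semilinear equation for $R+Z$ with quadratic growth in the gradient. The spatially constant solutions $\rho^r$ bound $R$ a priori from above and away from zero. By \cite[Chapter V, Theorem 8.1]{LSU} there is a unique global classical solution with bounded derivatives on bounded time intervals. Its value at time $t$ depends continuously on $Z|_{[0,t]}$, so it is adapted. By It\^o's formula $U(R)$ solves \eqref{SNLH}, and hence equals $u$.

In general, approximate $u_0$ in $X$ by such data. Along a subsequence $u_n\to u$ in $C([0,T];X)$ almost surely, and $R_n\ge\rho$. Apply \eqref{vsuper} with $\zeta=1+Z+\max_{[0,T]}|Z|$. This gives $\partial_tv_n\ge\Delta v_n-C\rho_t^{-1}v_n$. Since $\int_0^T\rho_t^{-1}dt<\infty$, we get $u_n(t)\ge c\,e^{t\Delta}v_n(0)$, with $c>0$ independent of $n$. So the $R_n$ are locally uniformly bounded for $t>0$. The interior gradient and Schauder estimates \cite[Chapters IV and V]{LSU} allow us to pass to the limit in \eqref{Req}.
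\end{proof}

The rest of this section is deterministic.

\begin{lemma}\label{lem:comp}
Let $\eps\ge0$ and let $Z$ be continuous on $[s,T]$. Let $R_1$ be a supersolution and $R_2$ a subsolution of \eqref{Req} on $(s,T]\times\R^d$, both bounded below by some $r>0$. If $(U(R_1)-U(R_2))_+\to0$ in $L^1_{loc}$ as $t\downarrow s$, then $R_1\ge R_2$.
\end{lemma}

\begin{proof}
We split the time interval and add a constant to $Z$ on each piece. In this way we may assume that $|Z|/r$ is as small as we wish. Let $k=(\kappa-1)/2$ and $w=(R+Z)^{-k}$. Equation \eqref{Req} becomes
\[
\partial_tw=\Delta w+\frac{|\nabla w|^2}{W(t,w)}-F(t,w),
\]
where
\[
W=w\,\Theta(Zw^{1/k}),\qquad \Theta(z)=\frac k{\kappa/(1-z)-k-1},\qquad F=\frac{k\kappa\eps^2}{2R(R+Z)^{k+1}} .
\]
The function $F$ is nondecreasing in $w$. Since $\Theta(0)=1$ and $|Z|w^{1/k}$ is small, we have $W>0$ and $\partial_wW\ge1/2$ on the relevant range.

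The functions $w_1$ and $w_2$ are bounded, and they are a subsolution and a supersolution respectively. Write $W_i=W(t,w_i)$. Where $D:=w_1-w_2>0$, the Cauchy--Schwarz inequality gives
\[
\frac{|\nabla w_1|^2}{W_1}\le\frac{|\nabla w_2|^2}{W_2}+\frac{|\nabla D|^2}{W_1-W_2}\le\frac{|\nabla w_2|^2}{W_2}+\frac{2|\nabla D|^2}D .
\]
Thus $\partial_tD\le\Delta D+2|\nabla D|^2/D$ there. It follows that $D_+^3$ is a bounded subsolution of the heat equation with zero initial value. Hence $D\le0$.
\end{proof}

We call $\tilde R>0$ a \emph{barrier with driver} $\tilde Z$ if $\partial_t(\tilde R+\tilde Z)\le\LL\tilde R$. Drivers matter only up to additive constants. By \eqref{chain} and \eqref{superadd} the following rules hold.
\begin{enumerate}[label=(B\arabic*)]
\item $\tilde R$ is a barrier with driver $at$ if and only if $v=U(\tilde R)$ is a classical solution of $\partial_tv\ge\Delta v+av^p$.
\item A positive linear combination of barriers is a barrier. Its driver is the same combination of the drivers.
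\item Adding a continuous function $g(t)\ge0$ to a barrier with driver $\tilde Z$ gives a barrier with driver $\tilde Z-g$.
\end{enumerate}
A barrier with driver $Z$ is a subsolution of \eqref{Req} for every $\eps$.

\subsection{Comparison with deterministic solutions}
In the next two lemmas $R$ solves \eqref{Req} on $(s,T]\times\R^d$, and $u=U(R)$ belongs to $C([s,T];L^1_{loc})$.

\begin{lemma}\label{lem:up}
Let $\Lambda>1$, $a\ge0$ and $u(s)\le U(r)$. Suppose that
\[
Z_t-Z_s\le(1-\Lambda^{1-p})r+a(t-s)\qquad\text{on }[s,T].
\]
If $u$ and $v(t):=\M_a(\Lambda u(s))(t-s)$ are bounded on $[s,T]$ and $u(s)\not\equiv0$, then $u\le v$.
\end{lemma}

\begin{proof}
The function $U^{-1}(v)+(1-\Lambda^{1-p})r+a(t-s)-(Z_t-Z_s)$ is a barrier with driver $Z$. At time $s$ it equals $\Lambda^{1-p}R(s)+(1-\Lambda^{1-p})r\le R(s)$. Apply Lemma \ref{lem:comp}.
\end{proof}

\begin{lemma}\label{lem:low}
For $b\in(0,1)$ and $M>0$ there is $\nu>0$ with the following property. Suppose that $\eps\le\nu$, and that $|Z_t-Z_s-a(t-s)|\le\nu$ on $[s,T]$ for some $a\ge1$. If
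\[
0\le\underline v\le M,\qquad \partial_t\underline v\le\Delta\underline v+ab\,\underline v^p,\qquad \underline v(s)\le b\,u(s),
\]
with the initial value taken in $L^1_{loc}$, then $u\ge\underline v$ on $[s,T]$.
\end{lemma}

\begin{proof}
Use \eqref{vsuper} with $\zeta=2\nu+Z_t-Z_s-a(t-s)\in[\nu,3\nu]$. For small $\nu$ we have $v(s)\ge(bu(s))\wedge M\ge\underline v(s)$. Where $v<M$ we have $R\ge U^{-1}(M)-3\nu$, and so $a-\kappa\eps^2/(2R)\ge ab$. Therefore $(\partial_t-\Delta)(\underline v-v)\le apM^{p-1}(\underline v-v)$ on $\{v<\underline v\}$. The maximum principle for bounded functions gives $\underline v\le v\le u$.
\end{proof}

We shall also use the scaling of \eqref{Req}. The function $\theta^{-1}R(s+\theta t,x_0+\sqrt\theta x)$ solves \eqref{Req} with path $\theta^{-1}(Z_{s+\theta t}-Z_s)$ and intensity $\eps/\sqrt\theta$.

\section{The zero-noise limit}\label{sec:zero}

From now on $p>1+2/d$. The function $\eps^mu^\eps(\eps^2t,\eps x)$ solves \eqref{SNLH} with intensity $1$, Brownian motion $\eps^{-1}B_{\eps^2t}$ and datum
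\[
\phi_\eps(x):=\eps^mu_0(\eps x).
\]
Our statements concern only the law of $u^\eps$. We may therefore drive all rescaled solutions by one Brownian motion $B$. In Sections \ref{ss:ign}--\ref{ss:dich} the intensity is $1$ and $Z_t=t+B_t$.

\subsection{Regular paths and ignition}\label{ss:ign}
Fix $\xi\in(2,1+\kappa)$, and then $\eta>0$ so small that
\[
\gamma:=\eta+\frac{1+\eta}\xi<\frac12 .
\]
Let $L\ge1$. A pair $(s,\theta)$ is \emph{admissible} if $s\ge0$ and $\theta\ge(L+s)^\eta$. A path $B$ is \emph{$L$-regular} if
\begin{gather}
|B_r-B_s|\le\theta^{2/3}\quad\text{for all admissible $(s,\theta)$ and all }r\in[s,s+\theta],\label{R1}\\
\int_0^t(\rho^L_s)^{-\xi}\,ds\le(L+t)^{1+\eta}\quad\text{for all }t\ge0.\label{R2}
\end{gather}

\begin{lemma}\label{lem:reg}
The probability that $B$ is $L$-regular tends to $1$ as $L\to\infty$.
\end{lemma}

\begin{proof}
By Gaussian tail bounds and the Borel--Cantelli lemma there is an almost surely finite $C$ such that $|B_r-B_s|\le C\sqrt{\theta\log(2+s+\theta)}$ for $\theta\ge1$ and $0\le s\le r\le s+\theta$. This implies \eqref{R1} for large $L$.

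Let $\rho^{st}$ be the stationary solution of \eqref{bessel}, with initial value independent of $B$. Since $\xi<1+\kappa$, we have $\EE(\rho^{st}_s)^{-\xi}<\infty$. On $\{\rho_0^{st}\le1\}$ we have $\rho^L\ge\rho^{st}$. Hence $\EE(\rho^L_s)^{-\xi}\le C$, uniformly in $s$ and $L$. Apply Markov's inequality at the times $2^jL$. It shows that \eqref{R2} fails with probability at most $C\sum_{j\ge0}(2^jL)^{-\eta}$.
\end{proof}

In the next two lemmas $u=U(R)$, where $R$ solves \eqref{Req} on $[0,\infty)\times\R^d$. Put $\lambda_\theta:=6U(\theta/2)=U(c_0\theta)$, with $c_0=6^{1-p}/2$. Define
\begin{gather*}
H(s,\theta,x):=\lambda_\theta^{-1}e^{\theta\Delta}\big(u(s)\wedge\lambda_\theta\big)(x),\\
\Xi_{L,S}[u]:=\sup\big\{H(s,\theta,x):\ (s,\theta)\text{ admissible},\ s\le S,\ \theta\le S,\ x\in\R^d\big\}.
\end{gather*}

\begin{lemma}\label{lem:ign}
Let $L$ be large and let $B$ be $L$-regular. Suppose that $H(s,\theta,x_0)\ge2/5$ for an admissible pair with $s,\theta\le S$. Then for every $A\ge1$ there is $t(A,S)$ such that
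\begin{equation}\label{explode}
u(t,x)\ge A\,U(t)\qquad\text{for }t\ge t(A,S),\ |x-x_0|\le A\sqrt t .
\end{equation}
\end{lemma}

\begin{proof}
The set $\mathcal K=\{\phi:\ 0\le\phi\le\lambda_1/2,\ e^\Delta\phi(0)\ge\lambda_1/5\}$ is weak-$*$ compact in $L^\infty$. Since $\lambda_1/5>U(1/2)$, Lemma \ref{lem:min}(i) gives $\M_{1/2}\phi\equiv\infty$ for $t>1$ and all $\phi\in\mathcal K$. Each Picard iterate of $\M_{1/2}\phi$ is jointly continuous in $(\phi,t,x)$ for $t>0$, by dominated convergence. Let $A\geq2$. By Dini's theorem, some fixed iterate exceeds $A\lambda_1$ on $[2,A]\times\{|x|\le A\}$ for all $\phi\in\mathcal K$.

Now rescale $u$ by $\theta$ around $(s,x_0)$, and call the result $\tilde u$. Then $\frac12(\tilde u(0)\wedge\lambda_1)\in\mathcal K$. The new intensity is $\theta^{-1/2}$. By \eqref{R1}, the new path is within $A^{2/3}\theta^{-1/3}$ of $t$ on $[0,A]$. We apply Lemma \ref{lem:low} to the iterate above, with $a=1$ and $b=1/2$. It gives $\theta(A)$ such that, if $(s,\theta)$ is admissible, $\theta\ge\theta(A)$ and $H(s,\theta,x_0)\ge2/5$, then
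\begin{equation}\label{spread}
u\ge A\lambda_\theta\quad\text{on }[s+2\theta,s+A\theta]\times\{|x-x_0|\le A\sqrt\theta\}.
\end{equation}

Fix $A_0\ge2$ with $e^{2\Delta}\one_{\{|x|\le A_0\}}(0)\ge2/5$, and assume $L^\eta\ge\theta(A_0)$. By \eqref{spread}, $H(s+2\theta,2\theta,x_0)\ge2/5$. The pair $(s+2\theta,2\theta)$ is again admissible. By induction $H(s_j,\theta_j,x_0)\ge2/5$ for all $j$, where $\theta_j=2^j\theta$ and $s_j=s+2\theta_j-2\theta$. For $t\ge8S$ choose $j$ with $t/16<\theta_j\le t/8$. Then $s_j+2\theta_j\le t\le s_j+16\theta_j$. For large $t$, we obtain \eqref{explode} from \eqref{spread} with $16A$ in place of $A$.
\end{proof}

\subsection{The It\^o correction in the absence of ignition}

\begin{lemma}\label{lem:kato}
Let $L$ be large and let $B$ be $L$-regular. Suppose that $R\ge\rho^L$ and $\Xi_{L,S}[u]\le1/2$. Then
\[
\norm{\D(1/R)(t)}_\infty\le C(L+t)^\gamma\qquad\text{for }0\le t\le S,
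\]
where $C$ does not depend on $L$, $S$, $B$ or $u$.
\end{lemma}

\begin{proof}
Fix $(t,x)$. Let $\mathfrak m$ be the measure on $[0,t]\times\R^d$ defined by $\int g\,d\mathfrak m=\D g(t)(x)$. Its time marginal is Lebesgue measure. Put $\theta_*=(L+t)^\eta$. We first prove that
\begin{equation}\label{occup}
\mathfrak m(R\le r)\le C(r+\theta_*)\qquad\text{for all }r>0.
\end{equation}

For $s\le t$ let $\bar B_s=\theta_*^{-1}\int_s^{s+\theta_*}B_r\,dr$ and $\zeta=\theta_*^{2/3}+B-\bar B$. By \eqref{R1}, $0\le\zeta\le2\theta_*^{2/3}$ and $(Z-\zeta)'=1+\bar B'\ge1/2$. By \eqref{vsuper}, the function $v=U(R+\zeta)$ satisfies $\partial_tv\ge\Delta v$ wherever $R\ge\kappa$.

Let $\theta\in[\theta_*,t]$ and $v_\theta=v\wedge\lambda_\theta$. Since $L$ is large, $v<\lambda_\theta$ implies $R>c_0\theta/2\ge\kappa$. Hence $v_\theta$ is a bounded supersolution of the heat equation, and it equals $\lambda_\theta$ on $\{R\le c_0\theta/2\}$. For $s\in[\theta,t]$, the function $e^{\theta\Delta}v_\theta(s-\theta)$ is thus at most $v_\theta(s)$. It is also at most $\lambda_\theta/2$, because $v\le u$ and $(s-\theta,\theta)$ is admissible. Therefore
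\[
\tfrac12\lambda_\theta\one_{\{R(s)\le c_0\theta/2\}}\le v_\theta(s)-e^{\theta\Delta}v_\theta(s-\theta).
\]
Apply $e^{(t-s)\Delta}$ and integrate in $s$. With $y(s)=e^{(t-s)\Delta}v_\theta(s)(x)\in[0,\lambda_\theta]$, we get
\[
\mathfrak m(R\le c_0\theta/2)\le\theta+\frac2{\lambda_\theta}\int_\theta^t\big(y(s)-y(s-\theta)\big)\,ds\le3\theta .
\]
For $\theta>t$ this bound is trivial. This proves \eqref{occup}.

By \eqref{occup},
\[
\int_{\{R>1\}}\frac{d\mathfrak m}R\le\int_0^1\mathfrak m(R<1/y)\,dy\le C\theta_*+\int_0^1\min(t,C/y)\,dy\le C\big(\theta_*+\log(2+t)\big).
\]
By H\"older's inequality, \eqref{occup} and \eqref{R2},
\[
\int_{\{R\le1\}}\frac{d\mathfrak m}R\le(C\theta_*)^{1-1/\xi}(L+t)^{(1+\eta)/\xi}.
\]
Both quantities are at most $C(L+t)^\gamma$.
\end{proof}

\subsection{The dichotomy}\label{ss:dich}
Assume now that $u_0\not\equiv0$, $N(u_0)<1$ and \eqref{weak} holds. Fix $T_0$ with $\mu_0:=N_{T_0}(u_0)<1$, and put $T_\eps=T_0/\eps^2$. By scaling, and because $mq_c=d$ and $q_c>1$,
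\begin{equation}\label{data}
N_{T_\eps}(\phi_\eps)=\mu_0,\qquad \limsup_{\eps\to0}\norm{(\phi_\eps-\delta)_+}_1\le C\delta^{1-q_c}\quad\text{for every }\delta>0 .
\end{equation}
Let $u=u_\eps$ be the solution with intensity $1$ and datum $\phi_\eps$. In bounded time the nonlinear term creates only a bounded amount of excess mass.

\begin{lemma}\label{lem:mass}
For $T,\nu,\beta>0$ there is $A$ such that, for all small $\eps$,
\[
\PP\Big(\sup_{t\le T}\norm{\big(u(t)-(1+\nu)e^{t\Delta}\phi_\eps\big)_+}_1\le A\Big)\ge1-\beta .
\]
\end{lemma}

\begin{proof}
Let $w$ be the solution with datum $\phi_\eps\wedge\delta$. If $\delta$ is small, Lemma \ref{lem:up} with $a=0$ gives $w\le(1+\nu)e^{t\Delta}\phi_\eps$ on $[0,T]$, with probability at least $1-\beta/2$. Now bound $\norm{u-w}_1$ by Theorem \ref{thm:wp}(ii) and \eqref{data}.
\end{proof}

Let $\tau=\inf\{t:\rho_t=L\}$. This stopping time is finite and does not depend on the datum. Moreover $R(\tau+t)\ge\rho_{\tau+t}$, and the right side solves \eqref{bessel} from the value $L$ with the restarted Brownian motion. Put
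\[
\Xi^\eps:=\Xi_{L,S}[u_\eps(\tau+\cdot)].
\]

\begin{proposition}\label{prop:dich}
Let $\beta,\nu>0$. For every sufficiently large $L$, and then every sufficiently large $S$, there is $C$ with the following property. For all small $\eps$, outside an event of probability at most $\beta$:
\begin{enumerate}[label=\rm(\alph*)]
\item If $\Xi^\eps>2/5$, then \eqref{explode} holds for some $x_0$ and every $A$, with deterministic times $t(A)$ that do not depend on $\eps$.
\item If $\Xi^\eps\le1/2$, then
\[
u(t)\le\M((1+\nu)\phi_\eps)(t)+Ct^{-d/2}\qquad\text{for }C\le t<T_\eps .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $a>1$ and $\nu_0>0$ with $(1+\nu_0)\mu_0<a^{-1/(p-1)}$. Fix $\gamma'\in(\gamma,1/2)$. We shall discard four events, each of probability at most $\beta/4$.

\emph{Step 1: A small shift of the noise.} Let
\[
h(t)=(L+t)^{\gamma'}-L^{\gamma'},\qquad\text{so that}\qquad \int_0^\infty h'(t)^2\,dt\le CL^{2\gamma'-1}.
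\]
By Girsanov's theorem, $B^\sharp=B+h((\cdot-\tau)_+)$ is a Brownian motion under an equivalent measure $\PP^\sharp$. By Pinsker's inequality, the total variation distance between $\PP$ and $\PP^\sharp$ is at most $CL^{\gamma'-1/2}$.

Let $u^\sharp=U(R^\sharp)$ be the solution driven by $B^\sharp$, and let $\Xi^\sharp$ be the corresponding value of $\Xi^\eps$. The time $\tau$ is the same for both paths, and $u^\sharp=u$ on $[0,\tau]$ by uniqueness. Since $h'\ge0$, the function $R^\sharp$ is a subsolution of \eqref{Req} after time $\tau$. Lemma \ref{lem:comp} gives $u^\sharp\ge u$, and so $\Xi^\sharp\ge\Xi^\eps$. The law of $\Xi^\sharp$ under $\PP^\sharp$ is that of $\Xi^\eps$ under $\PP$. Hence
\[
\PP(\Xi^\eps\le\tfrac12<\Xi^\sharp)=\PP(\Xi^\sharp>\tfrac12)-\PP^\sharp(\Xi^\sharp>\tfrac12)\le CL^{\gamma'-1/2},
\]
uniformly in $S$ and $\eps$. Combine this with Lemma \ref{lem:reg} and take $L$ large. After discarding one event, both $B$ and $B^\sharp$, restarted at $\tau$, are $L$-regular, and $\Xi^\eps\le1/2$ implies $\Xi^\sharp\le1/2$. After discarding a second, $\tau\le\bar\tau$ for a constant $\bar\tau=\bar\tau(L,\beta)$. Part (a) now follows from Lemma \ref{lem:ign}.

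From now on $\Xi^\eps\le1/2$. In Steps 2--5 we measure time from $\tau$, and $B$ and $Z$ denote the restarted paths. Thus $R^\sharp$ solves \eqref{Req} with path $Z+h$. Put $t_j=2^jL/4$ for $j\ge0$. We take $\eps$ so small that $T_\eps>S$.

\emph{Step 2: The shift opens a gap.} On $[0,t_0]$, \eqref{bessel} and \eqref{R1} give $R^\sharp\ge L-t_0-L^{2/3}\ge L/2$. So $R^\sharp$ is a barrier there, with driver $Z+h-\kappa t/L$. For large $L$ we have $h(t)\ge\kappa t/L$ on $[0,t_0]$. By (B3) and Lemma \ref{lem:comp},
\begin{equation}\label{gap}
R(t_0)\ge R^\sharp(t_0)+h(t_0)-\kappa .
\end{equation}

\emph{Step 3: A deterministic barrier with a margin.} Apply Lemma \ref{lem:mass} with $T=\bar\tau+t_0$, discarding a third event. It gives $u(t_0)\le(1+\nu_0)e^{(\tau+t_0)\Delta}\phi_\eps+\psi$, with $\psi\geq0$ and $\norm\psi_1\le A$. By \eqref{data} and Lemma \ref{lem:min}(iii),
\[
N_{T_\eps}(u(t_0)\wedge\delta)\le(1+\nu_0)\mu_0+C(A\delta^{q_c-1})^{1/q_c}<a^{-1/(p-1)}
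\]
for a small constant $\delta=\delta(L,\beta)$. By Lemma \ref{lem:min}(ii) and (B1),
\[
\bar R(t):=U^{-1}\big(\M_a(u(t_0)\wedge\delta)(t-t_0)\big)
\]
is a barrier with driver $at$ on $[t_0,S]$. It satisfies $\bar R(t_0)\le R(t_0)+U^{-1}(\delta)$.

\emph{Step 4: Removing the It\^o correction.} Let $\mathcal E=\kappa/(2R^\sharp)$. On $I_j=[t_j,t_{j+1}]\cap[0,S]$ put
\[
\chi_j(t)=\int_{t_j}^te^{(t-s)\Delta}\mathcal E(s)\,ds .
\]
Lemma \ref{lem:kato} applies to $u^\sharp$. It gives $0\le\chi_j\le n_j:=C_1t_j^\gamma$, with $C_1$ independent of $L$ and $S$. Define
\[
k_j=\frac{2^pn_j}{p-1},\qquad G_j=k_j(1+\chi_j/n_j)^{1-p}.
\]
Then $G_j(t_j)=k_j$ and $U(G_j)=U(k_j)(1+\chi_j/n_j)\le2U(k_j)$. Therefore
\[
(\partial_t-\Delta)U(G_j)=\frac{U(k_j)}{n_j}\,\mathcal E=(2U(k_j))^p\mathcal E\ge\mathcal E\,U(G_j)^p .
\]
By \eqref{chain} this means $\partial_tG_j\le\LL G_j-\mathcal E$. By \eqref{superadd}, for any $c\in(0,1)$ the function $(1-c)R^\sharp+G_j$ is a barrier on $I_j$ with driver $(1-c)(Z+h)$.

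Choose $c=(U^{-1}(\delta)+aL)^{-1}\le1/2$ and $\alpha=c(a-1)/2\le1$. On $I_j$ define
\begin{gather*}
g_j(t)=(1-c)h(t)+c\Big(\frac{a-1}2\,t-B_t\Big)-\sum_{i=0}^jk_i-\kappa-1,\\
\tilde R=(1-c)R^\sharp+G_j+c\bar R+g_j .
\end{gather*}
For $t\ge t_0$ and large $L$ we have $|B_t|\le t^{2/3}\le(a-1)t/2$. Moreover $h(t_j)\ge c_1t_j^{\gamma'}$ and $\sum_{i\le j}k_i\le Ct_j^\gamma$, with constants independent of $L$. Since $\gamma<\gamma'$, it follows that $g_j\ge0$ for all $j$ when $L$ is large. By (B2) and (B3), $\tilde R$ is a barrier on each $I_j$, with driver
\[
(1-c)(Z+h)+cat-g_j=Z+\alpha t+\text{const}.
\]
At time $t_{j+1}$ the function $\tilde R$ jumps by $-G_j(t_{j+1})\le0$. At time $t_0$, \eqref{gap} and Step 3 give
\[
\tilde R(t_0)\le R(t_0)+c\Big(U^{-1}(\delta)+\frac{a-1}2\,t_0-B_{t_0}\Big)-1\le R(t_0).
\]
By (B3), $\tilde R+\alpha(t-t_0)$ has driver $Z$. We apply Lemma \ref{lem:comp} successively on the intervals $I_j$ and obtain
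\begin{equation}\label{margin}
R(t)\ge\tilde R(t)+\alpha(t-t_0)\qquad\text{for }t_0\le t\le S .
\end{equation}
The margin $\alpha>0$ is deterministic, and it does not depend on $S$, $\nu$ or $\eps$.

\emph{Step 5: The solution is strictly below the threshold.} Put $\mu_1=(1+\alpha/2)^{-1/(p-1)}<1$. Decreasing $\nu$ only strengthens (b). So we may assume $(1+\nu)\mu_1<1$ and $(1+\nu)^3\mu_0<1$. Let $\Lambda=(1+\nu)^{1/2}$. Choose a constant $t_*\ge4t_0$ such that
\begin{equation}\label{tstar}
|B_t|\le t^{2/3}\le\tfrac14(1-\Lambda^{1-p})\,\alpha t\qquad\text{for }t\ge t_*,
\end{equation}
and let $S>t_*$. On $[t_*,S]$ consider $R^*=\tilde R+\alpha t/2+B_t$. Between its downward jumps it is a barrier with the deterministic driver $(1+\alpha/2)t$. By \eqref{margin} and \eqref{tstar},
\[
R^*(t_*)\le R(t_*),\qquad R(t_*)\ge\tfrac34\alpha t_* .
\]
By (B1), $U(R^*)$ dominates $\M_{1+\alpha/2}(u(t_*))(\cdot-t_*)$. Hence
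\begin{equation}\label{below}
N_{S-t_*}(u(t_*))\le\mu_1 .
\end{equation}
By \eqref{tstar}, Lemma \ref{lem:up} applies from time $t_*$, with $r=\frac34\alpha t_*$ and with $\Lambda^{p-1}$ in place of $a$. It gives
\begin{equation}\label{final}
u(t_*+t)\le\M_{\Lambda^{p-1}}(\Lambda u(t_*))(t)\le\M((1+\nu)u(t_*))(t),
\end{equation}
for as long as the right side stays bounded. This bound is not restricted to times before $S$.

\emph{Step 6: Conclusion.} We return to the original time variable, and put $s=\tau+t_*$. Let
\[
\phi=(1+\nu)u(s),\qquad \phi_0=(1+\nu)^2e^{s\Delta}\phi_\eps .
\]
Discard a fourth event. By Lemma \ref{lem:mass} with $T=\bar\tau+t_*$, we have $\norm{(\phi-\phi_0)_+}_1\le A'$, with $A'$ independent of $S$ and $\eps$. Take $S\ge t_*+S_0$, where $S_0$ is given by Lemma \ref{lem:usc}(ii) for the parameters $(1+\nu)\mu_1$, $\nu$ and $A'$. By \eqref{below},
\[
\M\phi(t)\le\M((1+\nu)\phi_0)(t)+Ct^{-d/2}\le\M((1+\nu)^3\phi_\eps)(s+t)+Ct^{-d/2}.
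\]
Since $\phi$ is bounded, this estimate and Lemma \ref{lem:min}(ii) show that $\M\phi$ is bounded on compact subintervals of $[0,T_\eps-s)$. So \eqref{final} holds there. As $s\le\bar\tau+t_*$, we obtain (b) after renaming $\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sel}}
In the original variables $Z_t\to t$ locally uniformly in probability as $\eps\to0$.

(i) Choose $b<1$ with $b^\kappa N(u_0)>1$. By Lemma \ref{lem:min}(i), $\M_b(bu_0)\ge\M(b^\kappa u_0)\equiv\infty$ for $t>0$. Let $v_k$ be the $k$-th Picard iterate of $\M_b(b(u_0\wedge k))$. These bounded subsolutions increase to $\M_b(bu_0)$. By Dini's theorem they tend to $\infty$ locally uniformly for $t>0$. By Lemma \ref{lem:low}, for fixed $k$ and $T$ we have $u^\eps\ge v_k$ on $[0,T]$, with probability tending to $1$.

(ii) If $u_0\equiv0$, then $u^\eps\equiv0$ and there is nothing to prove. Otherwise we use the notation of Section \ref{ss:dich}.

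\emph{Step 1: Lower bound.} The map $\lambda\mapsto\M(\lambda u_0)(t,x)$ is convex and increasing. For $t<T_0$ it is bounded by $CU(t)$ in a neighborhood of $\lambda=1$. Hence, for small $\nu$,
\begin{equation}\label{lip}
|\M((1\pm\nu)u_0)(t)-\underline u(t)|\le C\nu\,U(t),\qquad 0<t<T_0 .
\end{equation}
Let $b^\kappa=1-\nu$ and $k>0$. By Lemmas \ref{lem:low} and \ref{lem:usc}(i), with probability tending to $1$ we have, on $(0,T_0/2]$,
\begin{align*}
u^\eps&\ge\M_b(b(u_0\wedge k))\ge\M((1-\nu)(u_0\wedge k))\\
&\ge\M((1-2\nu)u_0)-C_\nu t^{-d/2}\norm{(u_0-k)_+}_1 .
\end{align*}
The last norm tends to zero as $k\to\infty$. By \eqref{lip}, $(\underline u-u^\eps)_+\to0$ in probability, uniformly on $[t',T_0/2]\times\R^d$ for every $t'>0$.

\emph{Step 2: The events $E_\eps$.} Let $(I_K)_{K\ge2}$ be compact intervals increasing to $(0,T_*)$. Put
\[
\mathcal A_K^\eps=\Big\{\sup_{t\in I_K}\norm{u^\eps(t)-\underline u(t)}_\infty\le1/K\Big\}.
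\]
Fix $K$ and $\beta$, and apply Proposition \ref{prop:dich} with a small $\nu$. The bound \eqref{explode} is scale invariant. So in case (a) the event $\mathcal B_K^\eps$ occurs, for small $\eps$. In case (b),
\[
u^\eps(t)\le\M((1+\nu)u_0)(t)+C\eps^{d-m}t^{-d/2}\qquad\text{for }C\eps^2\le t<T_0,
\]
and $d>m$. Together with \eqref{lip} and Step 1, this shows that $u^\eps$ is as close to $\underline u$ as we wish on $[t',T_0/2]\times\R^d$, outside an event of vanishing probability.

From time $T_0/2$ onwards we apply Lemmas \ref{lem:up} and \ref{lem:low}, with $a=1$ and with $\Lambda$ and $b$ close to $1$. They place $u^\eps$ between two deterministic solutions. By continuous dependence in $L^\infty$, both stay close to $\underline u$ up to time $\max I_K$. So in case (b) the event $\mathcal A_K^\eps$ occurs, again outside an event of vanishing probability.

Since $\beta$ is arbitrary, $\PP(\mathcal A_K^\eps\cup\mathcal B_K^\eps)\to1$ for every $K$. Both events decrease in $K$. Choose $K(\eps)\to\infty$ so slowly that the convergence persists, and set $E_\eps=\mathcal A_{K(\eps)}^\eps$.

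\emph{Step 3: Selection has positive probability.} We work with the rescaled solution $u=u_\eps$. Fix $\Lambda>1$ with $\Lambda^4\mu_0<1$. By Lemma \ref{lem:mass} there are $r,A>0$ such that, for small $\eps$ and with probability at least $1/2$,
\[
\rho_1\ge r,\qquad u(1)\le\Lambda e^\Delta\phi_\eps+\psi,\qquad \psi\geq0,\qquad\norm\psi_1\le A .
\]
Consider also the event that $Z_2-Z_1\le-L$ and
\begin{align*}
Z_t-Z_1&\le(1-\Lambda^{1-p})r&&\text{for }1\le t\le2,\\
Z_t-Z_2&\le(1-\Lambda^{1-p})L+\Lambda^{p-1}(t-2)&&\text{for }t\ge2 .
\end{align*}
It is independent of the first event. Its probability is positive and does not depend on $\eps$. On the intersection $\rho_2\ge L$, and Lemma \ref{lem:up} with $a=0$ gives
\[
u(2)\le\Lambda^2e^{2\Delta}\phi_\eps+(\Lambda e^\Delta\psi)\wedge U(L).
\]
For large $L$ the last term is small in $L^{q_c}$. So $N_{T_\eps}(\Lambda^2u(2))\le\mu$ for a constant $\mu<1$. Lemmas \ref{lem:up} and \ref{lem:min}(ii) now give
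\[
u(t)\le\M(\Lambda^2u(2))(t-2)\le C_\mu U(t-2)\qquad\text{for }2<t<T_\eps .
\]
This excludes $\mathcal B_K^\eps$ for large $K$. By Step 2, $\liminf_{\eps\to0}\PP(E_\eps)>0$. \qed

\subsection{Proof of Theorem \ref{thm:law}}
Let $\Phi=\ell|x|^{-m}$. By subadditivity and Lemma \ref{lem:min}(iii), $N(u_0)=N(\Phi)=\ell/\ell_*$. This proves the last assertion. Let $\ell<\ell_*$; we may assume $u_0\not\equiv0$. Condition \eqref{weak} holds, so Theorem \ref{thm:sel}(ii) applies.

\emph{Step 1: Convergence at the microscopic scale.} For $v\in L^{q_c}$ and $\delta>0$ we have
\[
\norm{(\eps^m|v(\eps\,\cdot)|-\delta)_+}_1\le\delta^{1-q_c}\int_{\{|v|>\delta\eps^{-m}\}}|v|^{q_c}\longrightarrow0 .
\]
Since $\Phi$ is invariant under scaling, $\norm{(|\phi_\eps-\Phi|-\delta)_+}_1\to0$ for every $\delta>0$. Let $u_\Phi$ be the solution with intensity $1$ and datum $\Phi$. By Theorem \ref{thm:wp}(ii), $u_\eps\to u_\Phi$ in probability in $C([0,T];X)$.

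Fix $L$ and $S$, and let $\Xi^0=\Xi_{L,S}[u_\Phi(\tau+\cdot)]$. The functions $H$ that define $\Xi^\eps$ converge in probability to the one that defines $\Xi^0$. The convergence is uniform over admissible $s,\theta\le S$ and locally uniform in $x$.

To control large $x$, let $w$ be the solution with datum $\Phi+\delta$, and write
\[
u_\eps\le Y^{2\delta}+(w-Y^{2\delta})_++(u_\eps-w)_+ .
\]
For small $\delta$, the first term is at most $\lambda_S/4$ on $[0,\tau+S]$, with probability close to $1$. The second satisfies \eqref{tight}, because $(\Phi-\delta)_+\in L^1$. The third tends to zero in probability in $L^\infty(0,\tau+S;L^1)$, by Lemma \ref{lem:L1}. So there is $r$ such that $H\le1/3$ for $|x|\ge r$, with probability close to $1$, for all small $\eps$ and also for $u_\Phi$. We conclude that
\begin{equation}\label{Xiconv}
\Xi^\eps\vee\tfrac13\longrightarrow\Xi^0\vee\tfrac13\quad\text{in probability}.
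\end{equation}
We also see that the points $x_0$ in Proposition \ref{prop:dich}(a) are bounded in probability. In the original variables they tend to the origin. Hence on $E_\eps^c$ we have $u^\eps\to\infty$ locally uniformly, in probability.

\emph{Step 2: Convergence of $\PP(E_\eps)$.} Fix $\beta$, and fix $\nu$ with $(1+\nu)\mu_0<1$. Take $L$ and $S$ as in Proposition \ref{prop:dich}. For large $K$ and small $\eps$, conclusion (a) excludes $\mathcal A_K^\eps$ and conclusion (b) excludes $\mathcal B_K^\eps$. Therefore
\[
\PP(\Xi^\eps\le\tfrac12)-\beta-o(1)\le\PP(E_\eps)\le\PP(\Xi^\eps\le\tfrac25)+\beta+o(1).
\]
By \eqref{Xiconv}, every limit point of $\PP(E_\eps)$ lies within $\beta$ of $\PP(\Xi^0\le2/5)$. Since $\beta$ is arbitrary, $\PP(E_\eps)$ converges.

For two data with the same $\ell$ we may use the same $L$ and $S$. So the limit is a function $\Pi(\ell)$ of $\ell$ alone. With Step 1 and Theorem \ref{thm:sel}, this proves the convergence of the laws and $\Pi(\ell)>0$. If $\ell=0$, then $\Xi^0=0$, and so $\Pi(0)=1$. Since the solution map preserves order, $\Pi$ is nonincreasing.

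\emph{Step 3: Blow-up has positive probability.} Let $\ell>0$. We may take $u_0=\Phi$, so that $u_\eps=u_\Phi$ for every $\eps$. Put $\phi=\frac12(\Phi\wedge1)$, and choose $a\ge1$ with $e^\Delta\phi(0)>U(a/2)$. By Lemma \ref{lem:min}(i) and Dini's theorem, some Picard iterate of $\M_{a/2}\phi$ exceeds $\lambda_1$ at time $2$ on $\{|x|\le A_0\}$. Here $A_0$ is the constant in the proof of Lemma \ref{lem:ign}.

Let $\nu$ be given by Lemma \ref{lem:low} for this iterate and $b=1/2$. Rescale by a large fixed $\theta$, which leaves $\Phi$ unchanged. Lemma \ref{lem:low} shows that $u_\Phi$ satisfies $H(2\theta,\theta,0)\ge2/5$ on the event
\[
\{|Z_t-at|\le\nu\theta\ \text{ for }0\le t\le2\theta\}.
\]
This event has positive probability. Independently of it, the path $B$ restarted at time $2\theta$ is $L$-regular for $L=\theta$, with probability at least $1/2$. For this $L$ the pair $(0,\theta)$ is admissible. On the intersection of the two events, Lemma \ref{lem:ign} applies to $u_\Phi(2\theta+\cdot)$. Thus $\mathcal B_K^\eps$ occurs there for every $K$ and all small $\eps$, and $\Pi(\ell)<1$. \qed

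\end{document}
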